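# Stable Inflation with a Graceful Exit from a Single Timelike Vector Field

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask whether one timelike vector field, with Maxwell and $\lambda(\nabla_\mu A^\mu)^2$ kinetic terms and a nonminimal coupling $\xi$, can drive inflation without ghost or gradient instabilities. For the action of Koh and Hu, whose potential is a mass term, arbitrarily long de Sitter stages of this kind are shown to exist if and only if $m^2<0$ and $\xi\le-1/2$. For a quartic potential and an explicit range of couplings, we prove that an open set of solutions inflates for any prescribed number of e-folds, stops inflating, and relaxes to a flat vacuum whose linear perturbations have positive energy. None of the six modes has a ghost or gradient instability at any time. The power spectra are calculated with the metric perturbations included. To leading order in slow roll and in $1/|\xi|$, we find $n_s=1-\frac{2}{N_e}\frac{x}{e^x-1}$ and $n_T=-\frac r8e^{-x}$, where $x=2\lambda N_e/|\xi|$.

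## I. Introduction

Measurements of the cosmic microwave background give a scalar spectral index $n_s\simeq0.965$–$0.974$ and a tensor-to-scalar ratio $r<0.036$ [1–3]. These values favor inflation on a plateau, but they do not require the inflaton to be a fundamental scalar.

Vector inflation was proposed by Ford [4] and developed in [5]. Those models use spacelike vectors, so isotropy requires several fields, and they suffer from instabilities [6]. Stable solutions with three vectors were later found in generalized Proca theory [7].

A single timelike vector preserves isotropy. Koh and Hu [8] studied the Lagrangian

$$\mathcal L_A=-\frac14F_{\mu\nu}F^{\mu\nu}-\frac\lambda2(\nabla_\mu A^\mu)^2+\frac\xi2RA_\mu A^\mu-V \tag{1}$$

with $\lambda=1$ and $V=\frac12m^2A_\mu A^\mu$. From slow-roll estimates and numerical examples with $\xi\ge0$, they concluded that this field can hardly drive inflation. They then treated it as a spectator and calculated its spectra without metric perturbations. The spectator is a Stueckelberg field, whose de Sitter modes are now known exactly [9].

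Timelike vectors can accelerate the universe in theories with fewer modes, such as three-form theory [10] and generalized Proca theory [11]. With both kinetic terms of (1), however, a ghost is expected. One was found for smooth symmetry-breaking potentials in [12], and a study of (1) with a quartic potential concluded that stability requires one of the two kinetic terms to be absent [13]. The extra scalar mode was analyzed in cosmology in [14, 15].

The closest result is that of De Felice, Enomoto, Hiroshima and Naruko [16]. For a mass term and a cosmological constant, they derived the high-momentum no-ghost conditions and exhibited a de Sitter attractor that is free of ghost and gradient instabilities, with a numerically determined basin. That solution accelerates forever. Their work does not address an exit, a stable flat vacuum or the primordial spectra.

Here we supply all three, and we also find exactly when the original action of [8] has long stable de Sitter stages. We call a background *healthy* if the kinetic matrix of its propagating modes is positive definite and all squared speeds are positive at high frequency. Our construction borrows the plateau of nonminimally coupled scalar inflation [17]. In the Einstein frame the model is an inflaton coupled to an aether, a class studied in [18], and we use the aether slicing familiar from [19].

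Section II reduces the background to a canonical scalar system and follows it from inflation to flat space. Section III derives the quadratic action, applies it to these solutions and calculates the spectra. Section IV collects the conclusions.

## II. Background dynamics with a timelike vector field

We set $8\pi G=1$ and take $S=\int d^4x\sqrt{-g}\,(\frac12R+\mathcal L_A)$ with $\lambda>0$ and no other matter. We write

$$\chi^2=-A_\mu A^\mu,\qquad \gamma=-\xi,\qquad f=1+\gamma\chi^2,\qquad y=\chi^{-2}.$$

For $ds^2=-N^2dt^2+a^2d\mathbf x^2$ and $A_\mu=(-N\chi,\mathbf 0)$, the Lagrangian is

$$L=-\frac{a^3}{N}\Big[3fH^2+3H\dot f+\frac\lambda2B^2\Big]-Na^3V,\qquad B=\dot\chi+3H\chi, \tag{2}$$

where $H=\dot a/a$. At $N=1$ its equations are

$$3fH^2+3H\dot f+\frac\lambda2B^2=V, \tag{3}$$

$$\lambda\dot B+6\gamma(\dot H+2H^2)\chi=V_{,\chi}, \tag{4}$$

$$2f\dot H+\ddot f-H\dot f+\lambda\chi\dot B=0. \tag{5}$$

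For $H\ne0$, (5) follows from (3) and (4). Equation (4) agrees with [8]. The energy density printed there exceeds the one implied by (3) by $2(m^2-\xi R)\chi^2$. Our form agrees with the covariant stress tensor of [8] and with [13, 16].

Consider first the action of Koh and Hu, $\lambda=1$ and $V=-\frac12m^2\chi^2$. Let $s=\dot\chi/H\chi$, $\epsilon=-\dot H/H^2$ and $\mu=-m^2/H^2$, and let a prime denote $d/d\ln a$. Then

$$6(y+\gamma)+12\gamma s+(s+3)^2=\mu, \tag{6}$$

$$s'+(s+3)(s-\epsilon)+6\gamma(2-\epsilon)=\mu,\qquad y'=-2sy,\qquad \mu'=2\epsilon\mu. \tag{7}$$

There are two solutions with $\epsilon=0$ and constant $s$:

$$s=0,\qquad y=\gamma-\tfrac32,\qquad \mu=12\gamma, \tag{8}$$

$$y=0,\qquad s=\frac{2\gamma-3}{4\gamma+1},\qquad \mu=\frac{2\gamma(6\gamma+5)(16\gamma-3)}{(4\gamma+1)^2}. \tag{9}$$

The first is an exact de Sitter solution when $\gamma>3/2$ and $m^2<0$. The second solves the theory with the Einstein–Hilbert term removed.

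For $\gamma\ge1/2$ and $m^2<0$, true solutions follow (9) for as long as we wish. Indeed, rescaling $\chi$ by a large factor $C$ is equivalent to multiplying the Einstein–Hilbert term by $C^{-2}$. At $C^{-2}=0$ the kinetic form in (2) is nondegenerate, its determinant being proportional to $\gamma(6\gamma+5)\chi^2$. The constraint (3) can also be solved for $H$ near (9), since its $H$-derivative is $3H\chi^2[2\gamma+3+(2\gamma+1)s]$, which is positive because $s>-1$. Continuous dependence on $C^{-2}$ then gives solutions with $y$ and $\epsilon$ arbitrarily small over any given number of e-folds.

A nonzero mass term has no flat vacuum other than $\chi=0$, near which we shall find a ghost. To end inflation we therefore add a quartic term and a constant:

$$V=\frac\kappa4(A_\mu A^\mu+v^2)^2,\qquad \kappa>0. \tag{10}$$

For the rest of this section we assume

$$\gamma\ge\frac12,\qquad 0<\ell\equiv\frac\lambda\gamma\le\frac1{10},\qquad \gamma v^2\ge2. \tag{11}$$

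For the kinetic terms of [8], this means $\xi\le-10$ and $v^2\ge2/|\xi|$.

The background can be reduced exactly to a canonical scalar in general relativity. Define

$$h=1+\Big(\gamma+\frac32\lambda\Big)\chi^2,\quad D=\gamma(6\gamma+5\lambda)\chi^2-\lambda,\quad \omega=\frac{2+\ell}{2(2+3\ell)},\quad \nu=6\omega-1=\frac4{2+3\ell}.$$

Completing the square turns the bracket in (2) into $3h(H+\omega\dot h/h)^2-D\dot\chi^2/2h$. Wherever $D>0$, we set

$$\hat a=ah^\omega,\qquad d\hat t=h^{3\omega-1}N\,dt,\qquad d\hat\phi=\frac{\sqrt D}{h}\,d\chi .$$

With $\hat H=d\ln\hat a/d\hat t$ and $\Pi=d\hat\phi/d\hat t$, the action becomes $\int d\hat t\,\hat a^3(-3\hat H^2+\frac12\Pi^2-\hat U)$, where

$$\hat U=Vh^{-\nu}=\hat U_0(1-z)^2z^{\nu-2},\qquad z=\frac{h(v)}{h(\chi)}, \tag{12}$$

and $\hat U_0>0$ is a constant. On the branch $\hat H>0$ there is therefore a nonincreasing energy:

$$E=3\hat H^2=\frac12\Pi^2+\hat U,\qquad \frac{dE}{d\hat t}=-3\hat H\Pi^2. \tag{13}$$

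Let $n=\ln\hat a$ and $u=-d\hat\phi/dn$. For $z<1$ we have $u^2<6$ and

$$\frac{du}{dn}=\Big(3-\frac{u^2}2\Big)(\sigma-u),\qquad \frac{dz}{dn}=Juz, \tag{14}$$

where

$$J=\frac{d\ln h}{d\hat\phi}=\frac{2+3\ell}{\sqrt{6+5\ell-\ell/(\gamma\chi^2)}},\qquad \sigma=\frac{d\ln\hat U}{d\hat\phi}=J\Big(\frac{2z}{1-z}+\frac{6\ell}{2+3\ell}\Big). \tag{15}$$

Both $J$ and $\sigma$ increase strictly with $z$. For $z\le1/3$, the assumptions (11) give

$$J\le\frac{2+3\ell}{\sqrt6}<1,\qquad \sigma^2\le\frac{(2+9\ell)^2}{6}<\frac32. \tag{16}$$

**Inflation.** A solution cannot leave the strip $0<u<\sigma$ while $z\le1/3$. At $u=0$ we have $du/dn>0$, and at $u=\sigma$ we have $du/dn=0<d\sigma/dn$. Inside the strip $u$ and $z$ both increase, so $z=1/3$ is reached in finite time.

In terms of the original metric,

$$aH=\hat a\hat H\;h^{2\omega-1}\,(1+\omega Ju). \tag{17}$$

The factor $\hat a\hat H$ has logarithmic derivative $1-u^2/2>1/4$ with respect to $n$. The second factor increases because $h$ decreases and $2\omega<1$. The third increases because $J$ and $u$ do. Hence $\ddot a>0$ throughout the strip.

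Equations (14)–(16) give $dz/dn\le3z(z+\ell)$, and $d\ln a/dn=1+\omega Ju>1$. A solution that is in the strip at $z=z_1$ thus inflates for at least

$$\frac1{3\ell}\ln\frac{1+\ell/z_1}{1+3\ell} \tag{18}$$

e-folds. This diverges as $z_1\to0$.

**Initial conditions.** The initial velocity need not be tuned. Fix $z_1<1/3$ and any $u_i\in(-\sqrt6,\sqrt6)$, and start at $z_i<z_1/2$. If $u_i\le0$, then $u$ rises through zero in finite time, because $\sigma$ has a positive lower bound. The solution then enters the strip.

If $u_i\ge\sigma$, then as long as $u\ge\sigma$ the velocity $u$ does not increase, and $u-\sigma$ decays at least as fast as $e^{-(3-u_i^2/2)n}$. Reaching $z_1/2$ takes $\Delta n\ge\ln(z_1/2z_i)/\sqrt6$. For small enough $z_i$, a solution still outside the strip at $z_1/2$ therefore has $u<\sigma(z_1)$, and it enters the strip before $z_1$.

**Exit.** The danger after inflation is an overshoot to small $\chi$. At $z=1/3$, (16) gives $E=\hat U/(1-u^2/6)<\frac43\hat U$. Since $2-\nu\le6/23$,

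$$\frac{E|_{z=1/3}}{\hat U|_{z=2}}<\frac43\cdot\frac49\cdot6^{2-\nu}<\frac{16}{27}\cdot\frac85<1. \tag{19}$$

By (13), the solution never reaches $z=2$. The inequality $h>h(v)/2$ implies $\chi^2>v^2/2-1/(2\gamma)$, so

$$\gamma\chi^2>\frac12\qquad\text{at all times.} \tag{20}$$

In particular $D$ stays positive, and the reduction remains valid.

**Late times.** Since $\hat U\to\infty$ as $z\to0$, the motion is confined to a compact set and exists for all future time. The only critical point of $\hat U$ in this set is $z=1$. LaSalle's invariance principle, applied to (13), gives $\chi\to v$, $\Pi\to0$ and $\hat H\to0$.

Put $\hat\phi=0$ at this nondegenerate minimum. Then $\hat\phi$ and $\Pi$ are $O(\hat H)$, and $\hat\phi\,\hat U_{,\hat\phi}=2\hat U+O(\hat H^3)$. Using $d\hat H/d\hat t=-\Pi^2/2$, we find

$$\frac{d}{d\hat t}\Big(\frac1{\hat H}-\frac{\hat\phi\,\Pi}{4\hat H^2}\Big)=\frac{\Pi^2+2\hat U}{4\hat H^2}+O(\hat H)=\frac32+O(\hat H).$$

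The second term in parentheses is bounded, so $\hat H\hat t\to2/3$. Because $h$ tends to a constant, $a=t^{2/3+o(1)}$ and $aH\to0$. Inflation has ended, and we have shown the following.

**Result 1.** *Assume (10) and (11). For any prescribed number of e-folds, there is an open set of initial data whose solutions inflate for at least that long, stop inflating, and approach the flat vacuum $\chi=v$. They obey (20) throughout. Every initial velocity $u_i\in(-\sqrt6,\sqrt6)$ is allowed if the initial $\chi$ is large enough.*

## III. Linear perturbations

### A. Quadratic action with metric perturbations

In this subsection $V$, $\gamma$ and $\lambda>0$ are arbitrary, and the background is any flat FRW solution with $\chi\ne0$.

A tensor perturbation $a^2(e^T)_{ij}$ of the spatial metric changes neither $\chi$ nor $\nabla_\mu A^\mu$. Its Lagrangian is therefore

$$L_T=\frac{fa^3}8\Big(\dot T_{ij}^2-\frac{k^2}{a^2}T_{ij}^2\Big). \tag{21}$$

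For vector perturbations we take a transverse $A_i=S_i$ and a transverse shift $N^i$, keeping the normal component of $A^\mu$ fixed. Again $\nabla_\mu A^\mu$ is unchanged. The shift appears only in $\frac14fa^3(\partial_iN^j)^2$, so it vanishes. The norm changes by $\delta\chi=-S_i^2/2a^2\chi$, and (4) gives

$$L_V=\frac a2\Big[\dot S_i^2-\Big(\frac{k^2}{a^2}-\frac{\lambda\dot B}\chi\Big)S_i^2\Big]. \tag{22}$$

These four modes travel at the speed of light, and they are healthy exactly when $f>0$.

For the scalar modes we take $f>0$ and $\gamma\ne0$, and pass to the Einstein metric $fg_{\mu\nu}$. In all scalar perturbation equations, $a$, $H$ and $t$ refer to this metric. With $\phi=\sqrt{3/2}\,\ln f$ and $U=V/f^2$, the Lagrangian density is

$$\frac12R-\frac12(\partial\phi)^2-U-\frac14F_{\mu\nu}F^{\mu\nu}-\frac\lambda2\mathcal B^2,\qquad \mathcal B=f\,\nabla_\mu(A^\mu/f). \tag{23}$$

The field $\phi$ parametrizes the norm of the vector through $A_\mu A^\mu=-c(\phi)$. We shall need

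$$c=\frac{\chi^2}f=\frac1{y+\gamma},\qquad q=\frac{d\ln\sqrt c}{d\phi}=\frac{y}{\sqrt6\,\gamma},\qquad j=q-\sqrt{\frac23}. \tag{24}$$

We choose the slicing so that $A_i=0$, and the spatial coordinates so that the spatial metric is $a^2e^{2\zeta}\delta_{ij}$. This fixes the gauge completely for $k\ne0$. Now $A^\mu=\sqrt c\,n^\mu$, with $n^\mu$ the unit normal, and (23) becomes

$$\frac12\big(K_{ij}K^{ij}-K^2+{}^{(3)}\!R\big)+\frac12\phi_n^2-\frac12(D_i\phi)^2-U+\frac c2(D_i\ln N+qD_i\phi)^2-\frac{\lambda c}2(K+j\phi_n)^2. \tag{25}$$

Here $K_{ij}$ is the extrinsic curvature, $D_i$ is the spatial derivative and $\phi_n=n^\mu\partial_\mu\phi$.

Write $N=1+\alpha$, $b=\partial_iN^i$ and $\delta\phi=Q$, and abbreviate $X=\dot\zeta-H\alpha$ and $Y=\dot Q-\dot\phi\,\alpha$. The kinetic terms in the action are $1/N$ times a quadratic form $\mathcal T$ in the velocities. The second-order part of $\mathcal T(p+\delta p)/(1+\alpha)$ is $\mathcal T(\delta p-\alpha p)$. Hence

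$$\frac{L_S}{a^3}=-3X^2+2Xb+\frac12Y^2-\frac{\lambda c}2(3X-b+jY)^2+\frac{k^2}{a^2}\Big[\zeta^2+2\zeta\alpha-\frac12Q^2+\frac c2(\alpha+qQ)^2\Big]+\mathcal L'. \tag{26}$$

Each term of $\mathcal L'$ is $\zeta$ or $Q$ times one of $\zeta,Q,\dot\zeta,\dot Q,\alpha,b$, with a coefficient independent of $k$. Such terms affect neither the kinetic matrix nor the high-frequency speeds.

The shift is algebraic. Eliminating it, and absorbing further terms of the same type into $\mathcal L'$, we obtain

$$\frac{L_S}{a^3}=(\dot\Psi-\alpha\mathbf p)^T\mathsf K(\dot\Psi-\alpha\mathbf p)+\frac{k^2}{a^2}\Big[\frac c2\Big(\alpha+qQ+\frac{2\zeta}c\Big)^2-\Psi^T\mathsf G\Psi\Big]+\mathcal L', \tag{27}$$

where $\Psi=(\zeta,Q)^T$, $\mathbf p=(H,\dot\phi)^T$ and

$$\mathsf K=\begin{pmatrix}3+\dfrac2{\lambda c}&j\\ j&\dfrac12\end{pmatrix},\qquad \mathsf G=\begin{pmatrix}\dfrac2c-1&q\\ q&\dfrac12\end{pmatrix}. \tag{28}$$

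The lapse is also algebraic. At large $k$ it sets $\alpha+qQ+2\zeta/c$ to zero, so the kinetic matrix tends to $\mathsf K$ and the speeds solve $\det(\mathsf G-c_s^2\mathsf K)=0$. If $\mathsf K>0$, eliminating $\alpha$ at finite $k$ gives the exact kinetic matrix

$$\mathsf K_k=\Big(\mathsf K^{-1}+\frac{2a^2}{ck^2}\,\mathbf p\mathbf p^T\Big)^{-1}, \tag{29}$$

which is positive for every $k\ne0$.

The scalar modes are thus healthy exactly when $\mathsf K$ and $\mathsf G$ are positive. Both have a diagonal entry $1/2$, so only their determinants matter. By (24),

$$\det\mathsf K=\frac{(y+\gamma)\,[\gamma(6\gamma+5\lambda)-\lambda y]}{6\gamma^2\lambda},\qquad \det\mathsf G=y+\gamma-\frac12-\frac{y^2}{6\gamma^2}.$$

For $\gamma=0$ we use $Q=\delta\ln\chi$ instead. The calculation is the same, with $q=j=1$ and the entries $1/2$ replaced by zero. Then $\det\mathsf K=-1$ and there is a ghost. The entries $1/2$, which come from mixing with the metric, are what can remove it.

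**Result 2.** *For any potential and $\lambda>0$, a flat FRW solution is healthy if and only if*

$$\lambda y<\gamma(6\gamma+5\lambda)\qquad\text{and}\qquad y^2<3\gamma^2(2y+2\gamma-1). \tag{30}$$

*It then has no ghost at any wavelength.*

The second inequality implies $y+\gamma>1/2$, and hence $f>0$. The first is the high-momentum no-ghost condition found in [16]. As a check, the example of [16] has $\gamma=\lambda=1$ and $y=5$. There (28) gives $9c_s^4-12c_s^2+2=0$, or $c_s^2=(2\pm\sqrt2)/3$, in agreement with their numerical values $1.14$ and $0.20$.

Since $\det(\mathsf G-\mathsf K)=-2/3$, every healthy background has one scalar speed above the speed of light and one below it.

### B. Stability of the background solutions

The solutions of Result 1 have $0<y<2\gamma$ by (20), so the first inequality in (30) holds. For $\gamma\ge1/2$ we also have

$$3\gamma^2(2y+2\gamma-1)\ge6\gamma^2y\ge3\gamma y>y^2 ,$$

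which is the second.

In the final vacuum $\mathbf p=0$ and $U=U_{,\phi}=0$, so $\mathcal L'=-\frac12U_{,\phi\phi}Q^2$ with $U_{,\phi\phi}>0$. With $a=1$, the scalar energy is exactly

$$\dot\Psi^T\mathsf K\dot\Psi+k^2\Psi^T\mathsf G\Psi+\frac12U_{,\phi\phi}Q^2, \tag{31}$$

which is positive. The tensor and vector modes are massless there and also have positive energy.

**Result 3.** *The solutions of Result 1 are healthy at all times. All linear modes of the flat vacuum that they approach have positive energy at every $k\ne0$.*

This vacuum is an exception to the conclusion of [13]. The familiar ghost returns when $v\to0$ at fixed couplings, where gravity decouples and (30) fails.

We now return to the action of Koh and Hu, in the variables of (6) and (7). We say that it has *arbitrarily long healthy de Sitter stages* if, for every $\delta>0$ and $N_e$, some expanding flat FRW solution is healthy and has $|\epsilon|\le\delta$ for $N_e$ e-folds. For $\gamma\ge1/2$, (30) holds at all small $y>0$. The solutions near (9) therefore provide such stages when $m^2<0$.

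For the converse, suppose there are healthy solutions with $|\epsilon|\le1/i^2$ on $|\ln a|\le i$, for $i=1,2,\dots$. By (7), $\mu$ changes by at most a factor $e^{4/i}$ along the $i$th solution. By (30), $y$ is bounded above uniformly in $i$. By (6), $\mu$ is bounded below. Two cases must be excluded.

- **The case $\gamma<1/2$.** Here (30) gives $y>1/2-\gamma$, so $\ln y$ is bounded. Then $\mu$ is bounded above, since otherwise (6) would make $|s|$, and so $|(\ln y)'|$, uniformly large. It follows that $s$, $s'$ and $y'$ are bounded. By the Arzelà–Ascoli theorem, a subsequence converges to a bounded solution of (6) and (7) on the whole line, with $\epsilon=0$ and constant $\mu$. It obeys the autonomous equation $s'=\mu-12\gamma-s(s+3)$, so $s$ is monotonic. Both limits of $s$ vanish because $\ln y$ is bounded. Thus $s\equiv0$, and (8) gives $y=\gamma-3/2<0$, a contradiction.

- **The case $\gamma\ge1/2$, $m^2\ge0$.** Now $\mu\le0$, so (6) bounds $s$ and a limiting solution exists as before. Equation (6) gives $s\le-1/2$, so $y'\ge y$. A bounded $y\ge0$ must then vanish identically, and (6) makes $s$ constant. The limit is (9), which has $\mu>0$, again a contradiction.

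**Result 4.** *The action of Koh and Hu has arbitrarily long healthy de Sitter stages if and only if $m^2<0$ and $\xi\le-1/2$.*

Their negative conclusion is thus justified, in this sense, for the signs they considered. It fails once $\xi\le-1/2$ and $V=-\frac12m^2\chi^2$ is positive.

### C. Power spectra

The preceding results involve no slow-roll or large-coupling approximation. We calculate the spectra of the quartic model to leading order in slow roll and in $1/\gamma$, at fixed $\lambda$ and $\gamma v^2$. Each mode is taken to be in its adiabatic vacuum when $1\ll k/aH\ll\gamma$.

We expand (23) in the flat gauge, with $\zeta=0$, $\delta\phi=Q$ and $A_i=\partial_i\psi$. To second order, the normal component of the vector is $\sqrt c+(\partial_i\psi)^2/(2a^2\sqrt c)$. Therefore

$$\mathcal B=\mathcal B_0+\frac f{Na^2}\partial_i\Big(\frac Nf\partial_i\psi\Big)+\frac f{a^3}\partial_t\Big(\frac{a(\partial_i\psi)^2}{2f\sqrt c}\Big),\qquad \mathcal B_0=\sqrt c\,(K+j\phi_n).$$

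Integrating by parts and setting $w=k\psi$ gives the exact quadratic Lagrangian

$$\begin{aligned}L_S={}&a^3\mathcal L_0-\frac\lambda2a^3\,[N\mathcal B_0^2]_2+\lambda akw\,\frac{\delta(f\mathcal B_0)}f\\&+\frac a2\Big\{\big[\dot w+k\sqrt c\,(\alpha+qQ)\big]^2-\Big(\frac{\lambda k^2}{a^2}+m_w^2\Big)w^2\Big\}.\end{aligned}\tag{32}$$

Here $[\;]_2$ denotes the second-order part, $m_w^2=-\lambda\,\partial_t(f\mathcal B_0)/(f\sqrt c)$, and

$$\mathcal L_0=\frac12\dot Q^2-\frac12\Big(\frac{k^2}{a^2}+U_{,\phi\phi}\Big)Q^2-\alpha(\dot\phi\dot Q+U_{,\phi}Q)+\Big(\frac12\dot\phi^2-3H^2\Big)\alpha^2+b(\dot\phi Q-2H\alpha)$$

is the usual Lagrangian of a scalar inflaton [20].

We have $c<1/\gamma$. By (20), $q=1/[\sqrt6(f-1)]$ and its $\phi$-derivatives are bounded. The term $-2H\alpha b$ allows $\alpha$ and $b$ to be eliminated order by order in $\gamma^{-1/2}$, and no inverse slow-roll parameter appears.

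At zeroth order, $Q$ is an ordinary light inflaton fluctuation. The field $w$ is decoupled from it, with speed $\sqrt\lambda$ and $0<m_w^2\ll H^2$, so $w$ varies only slowly outside the horizon.

The terms of order $\gamma^{-1/2}$ are odd in $w$, so they enter $\langle QQ\rangle$ only at order $1/\gamma$. Their time integrals converge at early times with the vacuum prescription, since the frequencies $k$ and $\sqrt\lambda k$ add. They converge at late times because every mixing term carries a factor $k/aH$. Shortly after horizon exit, therefore, $\mathcal P_Q=(H/2\pi)^2$, up to relative corrections of slow-roll order and of order $1/\gamma$.

Outside the horizon $w$ drops out of the equations for $Q$, $\alpha$ and $b$. For constant $\mathcal R$ and $\tau=-\mathcal R/H$, consider

$$Q=\dot\phi\,\tau,\qquad \alpha=\dot\tau,\qquad b=0 .$$

This is the background with a rescaled $a$ and a shifted time, so it solves the $Q$ and $\alpha$ equations. The $b$ equation is

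$$\dot\phi Q-2H\alpha+\lambda\sqrt c\,\frac{\delta(f\mathcal B_0)}f=0 .$$

It reduces to $2\dot H+\dot\phi^2=c\,m_w^2$, which is (5) in the Einstein frame. The other solution decays approximately as $a^{-3}$. Hence the curvature perturbation $\mathcal R=-HQ/\dot\phi$ freezes, and the $1/\gamma$ corrections do not accumulate.

The hatted and Einstein-frame variables satisfy $|\dot\phi|/H=u\,[1+O(\ell)]$. Together with (21), this gives

$$\mathcal P_{\mathcal R}=\frac{H^2}{4\pi^2u^2},\qquad \mathcal P_T=\frac{2H^2}{\pi^2},\qquad H^2\simeq\frac{\kappa(1-z)^2}{12\gamma^2}, \tag{33}$$

evaluated at horizon exit. For $z,\ell\ll1$, the attractor of (14) is

$$u\simeq\sigma\simeq\sqrt{\tfrac23}\,(2z+3\ell),\qquad \frac{dz}{dn}\simeq\frac23z(2z+3\ell).$$

If $N_e$ e-folds remain and $x=2\ell N_e=2\lambda N_e/|\xi|$, integration gives

$$z\simeq\frac{3\ell}{2(e^x-1)},\qquad u\simeq\frac{\sqrt6\,\ell}{1-e^{-x}}. \tag{34}$$

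We substitute (34) into (33) and use $d\ln k\simeq-dN_e$ and $n_T\simeq-2\,dz/dn$.

**Result 5.** *For $x\lesssim1$, up to relative corrections of order $\ln N_e/N_e$,*

$$\mathcal P_{\mathcal R}=\frac{\kappa(1-e^{-x})^2}{288\pi^2\lambda^2},\qquad n_s=1-\frac2{N_e}\,\frac x{e^x-1}, \tag{35}$$

$$r=\frac{12}{N_e^2}\Big(\frac x{1-e^{-x}}\Big)^2,\qquad n_T=-\frac r8\,e^{-x}. \tag{36}$$

As $x\to0$ these become the predictions of Starobinsky and Higgs inflation [17]. For $N_e=55$ they give $n_s\simeq0.964$ and $r\simeq0.004$, and the observed amplitude requires $\kappa/\xi^2\simeq5\times10^{-10}$. The divergence term raises $n_s$ and changes the single-field relation $n_T=-r/8$. For example, $\lambda=1$ and $\xi=-200$ give $n_s\simeq0.973$ and $r\simeq0.007$.

### D. Brief discussion of the low-energy limit

Far below the mass of $\phi$, the norm is frozen and (23) is Einstein-aether theory with

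$$c_1=-c_3=c_v,\qquad c_2=\lambda c_v,\qquad c_4=0,\qquad c_v=\frac{v^2}{1+\gamma v^2}<\frac1{|\xi|}.$$

Its post-Newtonian parameters equal those of general relativity, except for the two preferred-frame parameters. The formulas of Foster and Jacobson [21] give

$$\alpha_1=-4c_v,\qquad \alpha_2=\frac{c_v(1-\lambda+2\lambda c_v)}{\lambda(2-c_v)}. \tag{37}$$

The massless scalar has $c_s^2=\mathsf G_{11}/\mathsf K_{11}=\lambda(2-c_v)/(2+3\lambda c_v)$. At $\lambda=1/(1-2c_v)$, which for large $|\xi|$ is close to the value used in [8], all massless modes are luminal and $\alpha_2=0$.

The solar-system bound $|\alpha_1|\lesssim10^{-4}$ [22] is then met for $|\xi|\gtrsim10^5$. If this vacuum is the present one and $\lambda\simeq1$, then $x$ is small and the Starobinsky values apply. The example with $\xi=-200$ does not satisfy this bound.

## IV. Conclusions

A single timelike vector field with both kinetic terms can drive a complete period of inflation. For the action of Koh and Hu, arbitrarily long healthy de Sitter stages exist exactly when $m^2<0$ and $\xi\le-1/2$, but there is then no healthy flat vacuum to end in.

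A quartic potential removes this obstacle. In the range (11), an open set of solutions inflates for as long as desired and then settles into a Lorentz-violating flat vacuum. The energy bound (19) keeps these solutions away from the ghost and gradient instabilities at small $\chi$. This goes beyond the healthy but eternal de Sitter attractor of [16], and it needs no independent scalar and no constraint on the norm. At leading order, with metric perturbations included, the spectra are (35) and (36).

Our stability statements concern linear perturbations. We have not shown that the nonlinear Hamiltonian is bounded below, and we have not treated reheating or possible resonances during the oscillations. The vacuum energy is tuned to zero as usual. One scalar mode is always superluminal at high frequency, which is not an instability but may restrict the ultraviolet completion.
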